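# An elementary proof that periodic orbits of the forced Kepler problem accumulate at the center

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Zhao proved that the periodically forced Kepler problem, in any dimension and with any forcing potential that is smooth near the center, has infinitely many generalized periodic solutions accumulating at the center. His proof relies on a local Rabinowitz–Floer argument. We give a short finite-dimensional proof. It uses an explicit change of variables, the implicit function theorem, Gronwall's inequality and Stokes' theorem. Each solution is obtained by maximizing a smooth function on the unit tangent bundle of a sphere.

## 1. Introduction

Let $d\ge1$. Let $U(q,t)$ be smooth for $q$ in a ball about $0\in\mathbb R^d$ and $t\in\mathbb R$, and $1$-periodic in $t$. We study

$$
\ddot q=-\frac{q}{|q|^3}+\nabla_qU(q,t). \tag{1}
$$

Any other period $T$ is reduced to $1$ by the scaling $q(t)\mapsto T^{-2/3}q(Tt)$.

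Following [BOZ, Z], a *generalized solution* is a continuous map $q:\mathbb R\to\mathbb R^d$ with these properties:

- its zeros, called collisions, form a discrete set;
- it solves (1) away from collisions;
- at each collision, the direction $q/|q|$ and the energy $E=\frac12|\dot q|^2-1/|q|$ have finite two-sided limits.

**Theorem.** *There are constants $n_0$ and $C$ such that, for every integer $n\ge n_0$, equation (1) has a $1$-periodic generalized solution satisfying, for all $t$,*

$$
|q(t)|\le n^{-2/3},\qquad \Big|E(t)+\tfrac12(2\pi n)^{2/3}\Big|\le Cn^{-2/3}. \tag{2}
$$

*In particular, (1) has infinitely many $1$-periodic generalized solutions, converging uniformly to the center.*

The last sentence is Zhao's main theorem [Z, Theorem 1.1]. His statement also covers families of potentials $\sigma U(q,t,\sigma)$, $\sigma\in[0,1]$. Each member of such a family is a case of (1).

### Previous results

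For a force depending only on time, infinitely many generalized periodic solutions were found by Ortega [O] and Rebelo–Simões [RS] when $d=1$, and by Barutello–Ortega–Verzini [BOV] when $d=2,3$. Boscaggin–Dambrosio–Papini [BDP] found one solution when $d=2$ and $U$ has subquadratic growth. Boscaggin–Ortega–Zhao [BOZ] found any prescribed number when $d=2,3$ and the forcing is small enough, using Weinstein's bifurcation theorem [W].

The general case is due to Zhao [Z], and I know of no other proof of it. Later work such as [F, FW] develops loop-space frameworks for related time-dependent systems.

Zhao regularizes the problem, constructs action-angle charts, proves that the Kepler periodic manifolds are nondegenerate, localizes near them, and rescales. The rescaled perturbation of the Hamiltonian is $C^1$-small but in general not $C^2$-small, so Weinstein's theorem does not apply. He concludes with a persistence theorem proved jointly with Frauenfelder [Z, Appendix A]. That theorem requires compactness and transversality for moduli spaces of Rabinowitz–Floer trajectories.

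### What is new

The contribution of this paper is the proof. It needs no Floer theory, loop spaces, action-angle charts or bifurcation theorem, and it uses no result from the papers above.

The main observation is that the failure of $C^2$-smallness can be avoided. The orbits we seek make $n$ revolutions per period. Rescaling the fast angle, as in [Z], costs a factor $n$ for each derivative in that angle. We instead subtract the fast rotation, which is an isometry in Moser's coordinates. The rapid oscillation then appears only in the independent variable, with respect to which we never differentiate. As a result the period map is $C^1$-close to one fixed twist map (Lemma 2). A short computation (Lemma 3) then shows that critical points of the action are closed orbits.

The same proof gives at least $\operatorname{cat}(T_1S^d)$ solutions for each large $n$, where the argument in [Z] gives one (Section 6).

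The ingredients have classical origins. The coordinates are Moser's [M1], used in extended phase space as in [Z], and the accompanying shift of time is Kepler's equation. Solving the angular equation first and then taking critical points of the action goes back to Birkhoff–Lewis [BL]; see also [W, M2]. Identity (13) below is a variant of Poincaré's generating function.

## 2. Regularization

Subtracting $U(0,t)$ from $U$ does not change (1). So we assume $U(0,t)=0$, and then $U(q,t)=q\cdot G(q,t)$ with $G$ smooth and $1$-periodic in $t$.

### The manifold $\Sigma$

On $\mathbb C^{d+1}$ write

$$
a\cdot b=\sum_j a_jb_j,\qquad \langle a,b\rangle=\operatorname{Re}(a\cdot\bar b),\qquad \omega(a,b)=\langle ia,b\rangle .
$$

The unit tangent bundle of $S^d$ is the compact manifold

$$
\Sigma=\{z=w+iu:\ u,w\in\mathbb R^{d+1}\text{ orthonormal}\}=\{z:\ z\cdot z=0,\ |z|^2=2\}.
$$

It is invariant under the rotations $z\mapsto e^{i\phi}z$. For $z\in\Sigma$ let $\xi_z$ be the complex subspace $\{\zeta:\zeta\cdot u=\zeta\cdot w=0\}$, which is zero if $d=1$. There are orthogonal decompositions

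$$
\mathbb C^{d+1}=\mathbb Cz\oplus\mathbb C\bar z\oplus\xi_z,\qquad T_z\Sigma=\mathbb R\,iz\oplus\xi_z .
$$

The one-form $\alpha=w\cdot du$ on $\Sigma$ satisfies $\alpha_z=\frac12\omega(z,\cdot)$ and $d\alpha=\omega|_\Sigma$. Thus $\alpha(iz)=1$, $\ker\alpha_z=\xi_z$ and $d\alpha(iz,\cdot)=0$.

Write $u=(u_0,\mathbf u)$ and $w=(w_0,\mathbf w)$ with $\mathbf u,\mathbf w\in\mathbb R^d$. Put

$$
\rho=1-u_0,\qquad Q=\rho\,\mathbf w+w_0\mathbf u,\qquad P=-\mathbf u/\rho ,
$$

where $P$ is defined only for $\rho>0$. From $|\mathbf u|^2=1-u_0^2$, $|\mathbf w|^2=1-w_0^2$ and $\mathbf u\cdot\mathbf w=-u_0w_0$ we get $Q\cdot\mathbf u=\rho w_0$ and $Q\cdot\mathbf w=\rho-w_0^2$. Hence

$$
|Q|=\rho,\qquad 1+|P|^2=2/\rho,\qquad Q\cdot P=-w_0,\qquad -Q\cdot dP=\alpha. \tag{3}
$$

For the last identity, use $\mathbf u\cdot d\mathbf u=-u_0\,du_0$:

$$
-Q\cdot dP=\frac{Q\cdot d\mathbf u}{\rho}+\frac{Q\cdot\mathbf u}{\rho^2}\,du_0
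=\mathbf w\cdot d\mathbf u-\frac{u_0w_0}{\rho}\,du_0+\frac{w_0}{\rho}\,du_0=w\cdot du .
$$

### The change of variables

Let $N=\Sigma\times(0,2)\times(0,\varepsilon_0)\times\mathbb R$, with coordinates $(z,\ell,\varepsilon,\theta)$. Here $\varepsilon_0>0$ is small and will be decreased finitely many times. Define

$$
q=\varepsilon^2\ell\,Q,\qquad p=\frac{P}{\varepsilon},\qquad t=\theta+\varepsilon^3\ell\,w_0,\qquad \tau=\frac1{2\varepsilon^2}. \tag{4}
$$

Note that $\varepsilon$ is a dynamical variable, not a parameter. Set

$$
L=\varepsilon\ell,\qquad \lambda=L\alpha+\tau\,d\theta,\qquad K=\ell-1-W,
$$

where

$$
W=|q|\,U(q,t)=\varepsilon^4\ell^2\rho\;Q\cdot G(\varepsilon^2\ell Q,\ \theta+\varepsilon^3\ell w_0). \tag{5}
$$

The coordinates $(u,\theta;Lw,\tau)$ identify $N$ with an open subset of $T^*(S^d\times\mathbb R)$, and $\lambda$ with the tautological form. So $d\lambda$ is symplectic. The function $K$ is smooth on all of $N$, including the collision set $\{\rho=0\}$. Define the vector field $X$ by $\iota_Xd\lambda=-dK$, and let a prime denote differentiation along $X$.

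**Lemma 1.** *Along an orbit of $X$ in $\{K=0,\ \rho>0\}$ we have $t'=|q|$. As a function of $t$, the position $q$ solves (1), with $\dot q=p$ and $E=U(q,t)-\tau$.*

*Proof.* By (3) and $d\tau=-\varepsilon^{-3}d\varepsilon$,

$$
-q\cdot dp-t\,d\tau=(L\alpha-\ell w_0\,d\varepsilon)+(\ell w_0\,d\varepsilon-\theta\,d\tau)=L\alpha-\theta\,d\tau .
$$

Taking $d$ gives $\sum_j dp_j\wedge dq_j+d\tau\wedge dt=d\lambda$. Both spaces have dimension $2d+2$, so (4) is a local symplectomorphism on $\{\rho>0\}$. Again by (3), $|q|\,(\frac12|p|^2+\tau)=\ell$, and therefore

$$
K=|q|\Big(\tfrac12|p|^2-\frac1{|q|}-U(q,t)+\tau\Big).
$$

On $\{K=0\}$ the bracket vanishes, and Hamilton's equations give

$$
t'=|q|,\qquad q'=|q|\,p,\qquad p'=|q|\Big(-\frac q{|q|^3}+\nabla_qU\Big).\qquad\square
$$

## 3. The period map

We write $\mathcal O(\varepsilon^k)$ for $\varepsilon^k$ times a function that is $1$-periodic in $\theta$ and smooth in all variables, up to and including $\varepsilon=0$. By (5), $W$ and its derivatives in $z,\ell,\theta$ are $\mathcal O(\varepsilon^4)$, while $W_\varepsilon=\mathcal O(\varepsilon^3)$.

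Choose $\varepsilon_0$ so that $|W|,|W_\ell|<\frac12$. Then the equation $K=0$ has a unique solution $\ell=\ell(z,\varepsilon,\theta)$, which lies in $(\frac12,\frac32)$ and is $1$-periodic in $\theta$. By the implicit function theorem it is smooth up to $\varepsilon=0$, so $\ell=1+W=1+\mathcal O(\varepsilon^4)$.

We use $(z,\varepsilon,\theta)$ as coordinates on $\{K=0\}$. In these coordinates, for $\varepsilon_0$ small,

$$
\partial L/\partial\varepsilon=1+\mathcal O(\varepsilon^4)>0. \tag{6}
$$

To compute $X$, write $z'=c\,iz+\zeta$ with $c\in\mathbb R$ and $\zeta\in\xi_z$. On $N$, the equation $\iota_Xd\lambda=-dK$ reads

$$
L'\alpha-c\,(\varepsilon\,d\ell+\ell\,d\varepsilon)+L\,\omega(\zeta,\cdot)+\varepsilon^{-3}(\theta'\,d\varepsilon-\varepsilon'\,d\theta)=dW-d\ell .
$$

Evaluating it on $\partial_\ell$, $\partial_\varepsilon$, $\partial_\theta$ and $\xi_z$ gives

$$
\varepsilon c=1-W_\ell,\qquad \theta'=\varepsilon^3(c\ell+W_\varepsilon),\qquad \varepsilon'=-\varepsilon^3W_\theta,\qquad L\,i\zeta=\nabla^\xi W,
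$$

where $\nabla^\xi W$ is the $\xi_z$-component of the gradient of $W$ in $z$. On $\{K=0\}$ this yields

$$
c=\varepsilon^{-1}+\mathcal O(\varepsilon^3),\qquad \theta'=\varepsilon^2\big(1+\mathcal O(\varepsilon^4)\big),\qquad \varepsilon'=\mathcal O(\varepsilon^7),\qquad \zeta=\mathcal O(\varepsilon^3).
$$

For $\varepsilon_0$ small we therefore have $c>0$ and $\theta'>0$. Take $\theta$ as the independent variable and put $\nu=\varepsilon^{-3}$. The flow on $\{K=0\}$ becomes

$$
\frac{dz}{d\theta}=i\nu z+\varepsilon A(z,\varepsilon,\theta),\qquad \frac{d\nu}{d\theta}=\varepsilon B(z,\varepsilon,\theta),\qquad \varepsilon=\nu^{-1/3}, \tag{7}
$$

where $A$ and $B$ are smooth on the compact set $\Sigma\times[0,\varepsilon_0]\times\mathbb R/\mathbb Z$.

We seek $1$-periodic solutions of (7) with $\nu$ near $2\pi n$. From now on $O(\cdot)$ has its usual meaning, with constants independent of $n$.

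**Lemma 2.** *For large $n$ and all $(x,\mu)\in\Sigma\times[-1,1]$, the solution of (7) with $z(0)=x$ and $\nu(0)=2\pi n+\mu$ exists on $[0,1]$, where it satisfies $\nu(\theta)=\nu(0)+O(n^{-1/3})$. Its endpoint $Z_n(x,\mu)=z(1)$ satisfies*

$$
\|Z_n(x,\mu)-e^{i\mu}x\|_{C^1(\Sigma\times[-1,1])}=O(n^{-1/3}).
$$

*Proof.* Extend $A$ and $B$ smoothly to $z\in\mathbb C^{d+1}$, so that derivatives can be taken in Euclidean space. Substitute $z=e^{2\pi in\theta}y$ and $\nu=2\pi n+m$. Then $y\in\Sigma$, and with $\varepsilon=(2\pi n+m)^{-1/3}$,

$$
\frac{dy}{d\theta}=imy+\varepsilon\,e^{-2\pi in\theta}A(e^{2\pi in\theta}y,\varepsilon,\theta),\qquad
\frac{dm}{d\theta}=\varepsilon\,B(e^{2\pi in\theta}y,\varepsilon,\theta). \tag{8}
$$

Multiplication by $e^{2\pi in\theta}$ is an isometry, and $d\varepsilon/dm=-\varepsilon^4/3$. So for $y\in\Sigma$ and $|m|\le2$, the terms containing $A$ and $B$ are $O(n^{-1/3})$, together with their first derivatives in $(y,m)$, uniformly in $\theta$.

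In particular $m$ changes by $O(n^{-1/3})$ and stays in $[-2,2]$, and the solution exists on $[0,1]$.

Now compare (8) with the system $dy/d\theta=imy$, $dm/d\theta=0$. This system is independent of $n$, and its solution is $(e^{i\mu\theta}x,\mu)$. By Gronwall's inequality the two solutions differ by $O(n^{-1/3})$ on $[0,1]$. The coefficients of the two variational equations are then bounded and differ by $O(n^{-1/3})$, because they involve no derivative in $\theta$. A second application of Gronwall's inequality shows that the derivatives of the solutions in $(x,\mu)$ also differ by $O(n^{-1/3})$. Finally, $z(1)=y(1)$. $\square$

## 4. Closing an orbit

**Lemma 3.** *Let $f:\Sigma\to\Sigma$ be a smooth map such that, for all $x\in\Sigma$ and $\eta\in T_x\Sigma$,*

$$
\omega(x,f(x))=0, \tag{9}
$$

$$
|f(x)-x|\le1,\qquad |df_x\eta-\eta|\le\tfrac12|\eta|. \tag{10}
$$

*If $(f^*\alpha)_x=\kappa\,\alpha_x$ for some $x\in\Sigma$ and $\kappa\in\mathbb R$, then $f(x)=x$ and $\kappa=1$.*

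*Proof.* Put $F=df_x$ and $D=f(x)-x$. The hypothesis at $x$ says that, for $\eta\in T_x\Sigma$,

$$
\omega(f(x),F\eta)=\kappa\,\omega(x,\eta). \tag{11}
$$

Differentiating (9) gives

$$
\omega(f(x),\eta)=\omega(x,F\eta). \tag{12}
$$

Together, (11) and (12) give

$$
\omega(D,\eta+F\eta)=(\kappa-1)\,\omega(x,\eta). \tag{13}
$$

Write $D=ax+b\bar x+\zeta$ with $a,b\in\mathbb C$ and $\zeta\in\xi_x$. By (9), $a$ is real. Since $x+D\in\Sigma$, we have $|x+D|^2=2$ and $(x+D)\cdot(x+D)=0$. These equations say that $4a=-|D|^2$ and $4b=-D\cdot D$. Hence

$$
|D-\zeta|^2=2a^2+2|b|^2\le\tfrac14|D|^4\le\tfrac14|D|^2,
$$

and so $|D|\le2|\zeta|$.

Take $\eta=i\zeta\in\xi_x$ in (13). The right side vanishes, so

$$
2|\zeta|^2=\omega(D,2\eta)=\omega(D,\eta-F\eta)\le\tfrac12|D|\,|\zeta|\le|\zeta|^2 .
$$

Thus $\zeta=0$, and so $D=0$. Now (13) with $\eta=ix$ gives $\kappa=1$. $\square$

**Proposition 4.** *For every large $n$, system (7) has a $1$-periodic solution with $\nu(\theta)=2\pi n+O(n^{-1/3})$.*

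*Proof.* **Step 1: choose the initial frequency.** By Lemma 2, the function $g(x,\mu)=\omega(x,Z_n(x,\mu))$ differs from

$$
\omega(x,e^{i\mu}x)=2\sin\mu
$$

by $O(n^{-1/3})$ in $C^1(\Sigma\times[-1,1])$. So for large $n$ we have $\partial_\mu g\ge\cos1>0$, and $g(x,\cdot)$ has exactly one zero $\mu_n(x)$. This zero is $O(n^{-1/3})$. By the implicit function theorem $\mu_n$ is smooth, with $d\mu_n=-d_xg/\partial_\mu g=O(n^{-1/3})$.

The map

$$
f(x)=Z_n(x,\mu_n(x))
$$

satisfies (9) by construction. It differs from the identity by $O(n^{-1/3})$ in $C^1$, so it satisfies (10) for large $n$.

**Step 2: maximize the action.** Let $\gamma_x:[0,1]\to\{K=0\}$ be the orbit segment, parametrized by $\theta$, with $z(0)=x$ and $\nu(0)=2\pi n+\mu_n(x)$. Let $L_0(x)$ and $L_1(x)$ be the values of $L$ at its two ends; both are positive. Define a smooth function on $\Sigma$ by

$$
S(x)=\int_{\gamma_x}\lambda .
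$$

As $x$ moves along a path, the segments $\gamma_x$ sweep out a parametrized rectangle in $\{K=0\}$. The form $d\lambda$ pulls back to zero on this rectangle, because $\iota_Xd\lambda=-dK$. On the sides $\theta=0$ and $\theta=1$ we have $\lambda=L\alpha$. Stokes' theorem therefore gives

$$
dS=L_1\,f^*\alpha-L_0\,\alpha .
$$

Let $x$ be a critical point of $S$, for instance a maximum point on the compact manifold $\Sigma$. Lemma 3, with $\kappa=L_0(x)/L_1(x)$, gives $f(x)=x$ and $L_1(x)=L_0(x)$.

The first equality says that $z(1)=z(0)$. Since $L$ is $1$-periodic in $\theta$ and strictly increasing in $\varepsilon$ by (6), the second then gives $\varepsilon(1)=\varepsilon(0)$. So the solution extends $1$-periodically. The estimate on $\nu$ follows from Lemma 2 and $\mu_n=O(n^{-1/3})$. $\square$

## 5. Proof of the Theorem

Take the solution given by Proposition 4, and define $q(\theta)$ and $t(\theta)$ by (4). These functions are smooth, with $q(\theta+1)=q(\theta)$ and $t(\theta+1)=t(\theta)+1$.

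**Collisions are isolated.** Since $|q|=\varepsilon^2\ell\rho$, a collision occurs at $\theta_*$ exactly when $u(\theta_*)=(1,\mathbf 0)$. The derivative $du/d\theta$ never vanishes, because $w\cdot du/d\theta=c/\theta'>0$. At $\theta_*$ the function $u_0$ is maximal, so its derivative is zero. Hence

$$
\mathbf u(\theta)=(\theta-\theta_*)\,\mathbf v(\theta)
$$

with $\mathbf v$ continuous and $\mathbf v(\theta_*)\ne0$. Thus $\theta_*$ is an isolated collision.

**The equation holds.** By Lemma 1, $dt/d\theta=|q|/\theta'>0$ outside the closed discrete set of collisions. So $\theta\mapsto t$ is an increasing homeomorphism of $\mathbb R$. As a function of $t$, the position $q$ is therefore continuous and $1$-periodic, and has a discrete zero set. By Lemma 1 it solves (1) away from that set.

**The limits exist.** The energy $E=U(q,t)-\tau$ extends continuously across collisions. For the direction, use $w_0=-\mathbf u\cdot\mathbf w/u_0$ and $\rho=|\mathbf u|^2/(1+u_0)$. For $\theta\ne\theta_*$ near $\theta_*$ these give

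$$
\frac q{|q|}=\mathbf w+\frac{w_0}{\rho}\,\mathbf u=\mathbf w-\frac{1+u_0}{u_0}\,\frac{(\mathbf v\cdot\mathbf w)\,\mathbf v}{|\mathbf v|^2}.
$$

The right side is continuous at $\theta_*$. So $q$ is a generalized solution.

**The estimates hold.** We have $\ell<\frac32$, $\rho\le2$ and $\nu=2\pi n+O(n^{-1/3})$. Since $3<(2\pi)^{2/3}$, for large $n$ we obtain

$$
|q|\le3\nu^{-2/3}\le n^{-2/3},\qquad E=q\cdot G-\tfrac12\nu^{2/3}=-\tfrac12(2\pi n)^{2/3}+O(n^{-2/3}).
$$

This is (2). These solutions tend uniformly to zero and none vanishes identically, so infinitely many of them are distinct. $\blacksquare$

## 6. Two consequences

Let $\operatorname{cat}\Sigma$ be the least number of closed sets, each contractible in $\Sigma$, that cover $\Sigma$. The Lusternik–Schnirelmann theorem states that every smooth function on the closed manifold $\Sigma$ has at least $\operatorname{cat}\Sigma$ critical points. We use it only in the next corollary.

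**Corollary 5.** *For every large $n$, at least $\operatorname{cat}\Sigma$ distinct $1$-periodic generalized solutions satisfy (2).*

Solutions are counted as functions of $t$, so for autonomous $U$ some may be time translates of others.

*Proof.* Sections 4 and 5 produce such a solution from every critical point $x$ of $S$. It remains to recover $x$ from the solution.

The map (4) is injective on $\{\rho>0\}$. Indeed, in succession, $\tau$ determines $\varepsilon$, $p$ determines $u$, $|q|$ determines $\ell$, $q\cdot p$ determines $w_0$, $q$ determines $\mathbf w$, and $t$ determines $\theta$. At any non-collision time the solution determines $(q,p,t,\tau)$, by Lemma 1. It therefore determines the orbit of (7), and hence $x=z(0)$. $\square$

We also recover [Z, Corollary 1.2], by the same reduction as in that paper. Collisions with a primary are understood in coordinates centered at that primary.

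**Corollary 6.** *In every circular or elliptic restricted three-body problem with masses $m_1,m_2>0$, infinitely many generalized periodic solutions accumulate at each primary.*

*Proof.* The positions $R_1,R_2$ of the primaries are smooth, $T$-periodic and never equal. Put $k=(m_1T^2)^{1/3}$, and write the position of the massless body at time $Tt$ as $R_1(Tt)+kq(t)$. Its equation of motion becomes (1) with

$$
U(q,t)=\frac{T^2}{k^2}\,\frac{m_2}{|kq+R_1(Tt)-R_2(Tt)|}-\frac{T^2}{k}\,q\cdot\ddot R_1(Tt).
$$

This potential is $1$-periodic in $t$ and smooth near $q=0$, so the Theorem applies. The other primary is treated by exchanging the indices. $\square$
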